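\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{P}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{\operatorname{Inv}}
\renewcommand{\Pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\Ex}[1]{\mathbb{E}\!\left[#1\right]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}
\title{Thresholds for Minor-Monotone Properties\\ of Tangled Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tangled path $\cp(n,q)$ is the union of two $n$-vertex paths whose relative order is a Mallows permutation with parameter $q$. Enright, Meeks, Pettersson and Sylvester asked whether some notion of monotone property guarantees a threshold in this model, or even a sharp one. We show that monotonicity under graph minors does both. Every non-trivial minor-monotone property with witnesses of size at most $n^{1-\alpha}$ has a threshold. If the witnesses have size $o(n/\log n)$ and their least pathwidth $k$ is much larger than $\log n$, then the threshold is sharp and lies at $1-q=\kappa/k$, for a universal constant $\kappa$. The reason is that, beyond the path-like regime, pathwidth is asymptotically the only obstruction to being a small minor of $\cp(n,q)$. Witnesses of size $40n/\log n$ can destroy the threshold.
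\end{abstract}
\noindent\textbf{\textit{AMS MSC 2020---}} 05C80, 05C83, 05A05, 60C05.

\section{Introduction}
A permutation $\sigma$ of $[n]$ defines a graph on $[n]$ with edges $i(i+1)$ and $\sigma(i)\sigma(i+1)$, for $1\le i<n$. For $0\le q\le1$, the \textit{Mallows measure} $\mu_{n,q}$ gives $\sigma$ probability proportional to $q^{\inv(\sigma)}$, where $\inv(\sigma)$ counts inversions. The graph obtained from $\sigma\sim\mu_{n,q}$ is the \textit{tangled path} $\cp(n,q)$ of Enright, Meeks, Pettersson and Sylvester \cite{EMPS}. It models a network with two layers which loosely follow the same geography.

Those authors found that $\cp(n,q)$ evolves from a path into an expander. It loses its balanced cut vertices when $1-q$ is about $\pi^2/(6\log n)$, and it expands once $1-q\le1/(50n)$. They also determined its treewidth up to a logarithmic factor. They name as a key open problem \cite[Section 7]{EMPS} the search for a notion of monotone property that guarantees a threshold, or even a sharp threshold.

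For the binomial random graph, Bollob\'as and Thomason \cite{BoT} proved that every increasing property has a threshold. Their argument superimposes independent copies of the graph, and this has no analogue here: raising $q$ moves edges rather than adding them. Ordering permutations by inversions does not help directly either, since the identity and its reverse both produce a path. We show that the order which works is the minor order, provided the property can be certified by a minor somewhat smaller than the whole graph.

\subsection{Our Results}
We use the parameters
\[\lambda=\frac{q}{1-q}\qquad\text{and}\qquad m=\frac1{1-q}=\lambda+1,\]
both infinite when $q=1$. The \textit{size} of a graph is $\|H\|=|V(H)|+|E(H)|$. A family of graphs $\fp$, which may depend on $n$, is \textit{minor-monotone} if every graph with a minor in $\fp$ lies in $\fp$. It has \textit{witness size at most $h$} if each of its members has a minor in $\fp$ of size at most $h$. Examples include containing a given clique or grid as a minor, containing $t$ disjoint cycles, and, by the Graph Minor Theorem, lying outside any fixed minor-closed class.

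Our first result is an analogue of the Bollob\'as--Thomason theorem, valid on the whole range of $q$.

\begin{theorem}\label{thm:threshold}
For all $0<\alpha,\eps<1/2$ there is an $L$ such that the following holds for all sufficiently large $n$. If $\fp$ is minor-monotone with witness size at most $n^{1-\alpha}$, and $\lambda(q')\ge L\lambda(q)$, then
\[\Pr{\cp(n,q)\in\fp}\ge\eps\quad\Longrightarrow\quad\Pr{\cp(n,q')\in\fp}\ge1-\eps.\]
Consequently, if such a property is non-empty and fails for the $n$-vertex path, then there is a $\lambda^*(n)\in(0,\infty)$ such that
\[\lim_{n\to\infty}\Pr{\cp(n,q)\in\fp}=\begin{cases}0&\text{if }\lambda/\lambda^*\to0,\\1&\text{if }\lambda/\lambda^*\to\infty.\end{cases}\]
\end{theorem}

These thresholds need not be sharp: for $q=c/n$ the probability of containing a cycle tends to $1-e^{-c}$. Beyond the path-like regime we can say much more, because we can describe the small minors of $\cp(n,q)$ almost exactly. Write $\pw$ for pathwidth.

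\begin{theorem}\label{thm:minors}
There is a constant $0<\kappa\le4$ with the following property. For every $\eps>0$ there is a $C$ such that, if $m\ge C\log n$, then with high probability
\begin{enumerate}[label=(\roman*)]
\item every minor $H$ of $\cp(n,q)$ has $\pw(H)\le(\kappa+\eps)m$, and
\item every graph $H$ with $\pw(H)\le(\kappa-\eps)m$ and $\|H\|\le n/(C\log n)$ is a minor of $\cp(n,q)$.
\end{enumerate}
\end{theorem}

The two parts together give sharp thresholds and locate them.

\begin{theorem}\label{thm:sharp}
Let $\fp$ be non-empty and minor-monotone with witness size $o(n/\log n)$. Let $k=\min_{H\in\fp}\pw(H)$, and suppose that $k/\log n\to\infty$. Then, for every fixed $\eps>0$,
\[\lim_{n\to\infty}\Pr{\cp(n,q)\in\fp}=\begin{cases}0&\text{if }1-q\ge(1+\eps)\kappa/k,\\1&\text{if }1-q\le(1-\eps)\kappa/k.\end{cases}\]
\end{theorem}

For instance, if $\log n\ll m\ll\sqrt{n/\log n}$, then the order of the largest clique minor and the side of the largest square grid minor are both $(1+o(1))\kappa/(1-q)$ with high probability.

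Some bound on the witnesses is necessary, and the one in Theorem \ref{thm:sharp} is close to the limit.

\begin{theorem}\label{thm:example}
There is a minor-monotone property with witness size at most $40n/\log n$ which, with high probability, fails for $q=0$, holds for $q=1/2$, and fails again for $q=1$.
\end{theorem}

\subsection{Further Related Work}
Kleinberg and Rubinfeld \cite{KR} showed that bounded-degree expanders contain all graphs of size $n/\operatorname{polylog}n$ as minors. The optimal order $n/\log n$ is due to Krivelevich and Nenadov \cite[Section 8]{Kr} and to Chuzhoy and Nimavat \cite{CN}; see also \cite{KN}. Combined with \cite{EMPS}, this gives Theorem \ref{thm:minors}(ii) for $m\ge50n$. For $m=o(n)$ the graph is not an expander, and the constraint on pathwidth appears.

Our routing lemma is a layered form of the Friedman--Pippenger method \cite{FP} with roll-back, as developed by Feldman, Friedman and Pippenger \cite{FFP} and by Dragani\'c, Krivelevich and Nenadov \cite{DKN}. The fact that minimum cuts can be approximated locally is due to Cs\'oka and Pongr\'acz \cite{CP}; we include a short proof of the version we need. The regenerative structure of Mallows permutations was exploited by Basu and Bhatnagar \cite{BB}, and the process $\xi$ below is the arc chain of Gladkich and Peled \cite{GP}.

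Thresholds for individual permutation patterns are studied in \cite{BeT,Ry}, and the existence of thresholds in random geometric graphs in \cite{Na}. We know of no earlier general threshold theorem for tangled paths.

\subsection{Outline of the Paper}
Sections \ref{sec:prelim} and \ref{sec:mallows} collect tools on pathwidth and on Mallows permutations. Section \ref{sec:routing} shows how to route many paths through a sequence of well-connected layers. In Section \ref{sec:sharp} we define $\kappa$ through minimum cuts and prove Theorems \ref{thm:minors} and \ref{thm:sharp}. Section \ref{sec:threshold} treats the path-like regime, where rare wide regions must be reproduced exactly, and proves Theorems \ref{thm:threshold} and \ref{thm:example}. Section \ref{sec:open} lists open problems.

\section{Notation and Preliminaries}\label{sec:prelim}
Logarithms are natural unless a base is shown, and w.h.p.\ means with probability tending to $1$. The letters $c,C$ denote positive constants which may change from line to line. We omit immaterial rounding; in particular $m$ is treated as an integer when it is used as a length.

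\subsection{Minors and Pathwidth}
A \textit{model} of $H$ in $G$ consists of disjoint connected \textit{branch sets}, one for each vertex of $H$, with an edge of $G$ between two branch sets for each edge of $H$. Thus $H$ is a minor of $G$ exactly when it has a model.

A \textit{path decomposition} is a sequence of vertex sets, called bags, such that each edge lies in a bag and each vertex lies in a non-empty interval of bags. The pathwidth is the least possible size of the largest bag, minus one. It does not increase under taking minors.

For $A\subseteq V(G)$, let $b(A)=b_G(A)$ be the number of vertices outside $A$ with a neighbour in $A$. This function is submodular. The next lemma uses the uncrossing argument of Bienstock and Seymour \cite{BS}.

\begin{lemma}\label{lem:sweep}
Let $G$ have maximum degree at most $4$. Suppose that $\emptyset=A_0,A_1,\dots,A_t=V(G)$ satisfy $b(A_i)\le k$ and $|A_i\triangle A_{i+1}|\le d$ for all $i$. Then $\pw(G)\le k+4d$.
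\end{lemma}
\begin{proof}
By interpolating we get a sequence with $|A_{i+1}\setminus A_i|\le1$ and $b(A_i)\le k+4d$. Among such sequences of the same length, minimise $\sum b(A_i)$ and then $\sum|A_i|$.

Suppose $A_i\not\subseteq A_{i+1}$. Replacing $A_{i+1}$ by $A_i\cup A_{i+1}$ preserves the condition on differences, so $b(A_i\cup A_{i+1})\ge b(A_{i+1})$. By submodularity $b(A_i\cap A_{i+1})\le b(A_i)$, and replacing $A_i$ by this intersection contradicts minimality. So the sets are nested. Take as the $i$th bag $A_i\setminus A_{i-1}$ together with the outside neighbours of $A_i$.
\end{proof}

\subsection{Concentration Inequalities}
If $X$ is a sum of independent Bernoulli variables with mean at most $\mu$, then $\Pr{X\ge y}\le(e\mu/y)^y$ for $y>0$. We also use the bounded differences inequality \cite{Mc}: if changing one of $\ell$ independent variables changes $X$ by at most $d$, then
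\[\Pr{|X-\Ex X|\ge y}\le2\exp(-cy^2/(d^2\ell)).\]
The same holds for a function of independent uniform permutations of total length $\ell$ which changes by at most $d$ under a transposition.

\section{The Mallows Process \& Technical Tools}\label{sec:mallows}
For a permutation $\sigma$ of an interval of integers, let $G(\sigma)$ be the graph on the positions with \textit{spine edges} $t(t+1)$ and \textit{value edges} $tt'$ for $|\sigma(t)-\sigma(t')|=1$. The map $t\mapsto\sigma(t)$ identifies $G(\sigma)$ with the graph of the introduction, so we take $\cp(n,q)=G(\sigma)$ for $\sigma\sim\mu_{n,q}$. It is harmless to count parallel edges separately. An edge \textit{crosses} $x$ if exactly one of its ends is at most $x$.

\subsection{Sampling and Patterns}
The \textit{pattern} of $\sigma$ on an interval is the relative order of the values taken there. Put $w_q(\pi)=(1-q)^\ell q^{\inv(\pi)}$ for a permutation $\pi$ of length $\ell$. The following facts are standard \cite{BB,BP,GO}.

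\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=(\alph*)]
\item To sample $\sigma\sim\mu_{n,q}$, let $\sigma(t)$ be the $g_t$th smallest unused value, where the $g_t$ are independent and $\Pr{g_t=j}$ is proportional to $q^{j-1}$ on $[n-t+1]$. In particular $\Pr{g_t>j}\le q^j$. Both $\sigma^{-1}$ and $t\mapsto n+1-\sigma(n+1-t)$ also have law $\mu_{n,q}$.
\item For $q<1$, untruncated geometric variables $g_t$ give the \emph{infinite Mallows permutation} of $\mathbb N$. It begins with a given permutation $\pi$ of $[\ell]$ with probability $w_q(\pi)$, and its pattern on $[n]$ has law $\mu_{n,q}$.
\item In both models, the patterns on disjoint intervals $I_j$ are independent, with laws $\mu_{|I_j|,q}$. They are also independent of the permutation obtained by sorting the values within each $I_j$.
\end{enumerate}
\end{lemma}

Part (c) holds because $\inv(\sigma)$ is the number of inversions of the sorted permutation plus those of the patterns. If $\tau$ is the pattern of $\sigma$ on $I$, then $G(\tau)$ is a minor of $G(\sigma)$, using only vertices with values between $\min\sigma(I)$ and $\max\sigma(I)$ \cite[Lemma 6.1]{EMPS}.

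We will use $q^m\le e^{-1}$, and $q^m\ge e^{-2}$ for $m\ge2$. Also $-\sum_i\log(1-q^i)=\sum_j\frac{q^j}{j(1-q^j)}\le m\sum_jj^{-2}$, so
\begin{equation}\label{eq:total}
e^{-2m}\le\prod_{i=1}^\ell(1-q^i)=\sum_{\pi\in S_\ell}w_q(\pi)\le1.
\end{equation}

\subsection{Long Edges}
Let $\xi(x)=|\{t\le x:\sigma(t)>x\}|$, which equals $|\{t>x:\sigma(t)\le x\}|$. The set $\sigma([x])$ differs from $[x]$ in $2\xi(x)$ elements, so at most $4\xi(x)+2$ edges cross $x$.

\begin{lemma}\label{lem:long}
Let $q<1$ and $\sigma\sim\mu_{n,q}$.
\begin{enumerate}[label=(\alph*)]
\item For $d\ge0$, each of $|\{t\le x:\sigma(t)>x+d\}|$ and $|\{t>x:\sigma(t)\le x-d\}|$ has mean at most $mq^d$, and is at least $y$ with probability at most $(emq^d/y)^y$.
\item For each $\gamma>0$ there is an integer $L(\gamma)\ge2$ such that the following holds for all $x$, with probability at least $1-2ne^{-\gamma m/8}$. Both counts in (a) are at most $\gamma m$ when $d\ge L(\gamma)m$, and at most $\gamma m$ edges crossing $x$ have an end at distance at least $L(\gamma)m$ from $x$.
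\item W.h.p.\ $\pw(G(\sigma))\le32\max\{m,\log n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sigma(t)\le t-1+g_t$, the first count is at most $\sum_{t\le x}\mathbf 1\{g_t>x+d-t+1\}$. This is a sum of independent indicators with mean at most $mq^d$. The second count is of the first kind for $\sigma^{-1}$. This proves (a).

For (b), take $d$ to be a large multiple of $m$. Then, with the stated probability, both counts are at most $\gamma m/8$ for all $x$. Consider a value edge $ij$ with $i\le x-2d-1$ and $j>x$. Either $\sigma(i)>x-d-1$, and $i$ is counted at $x-2d-1$, or $\sigma(j)\le x-d$, and $j$ is counted at $x$. So there are at most $\gamma m/2$ such edges. The case $j>x+2d+1$ is symmetric.

For (c), apply (a) with $d=0$ and $y=\max\{e^2m,2\log n\}$, and use $\pw\le\max_x b([x])$.
\end{proof}

\subsection{Edges Between Large Sets}
Put $\bar m=\min\{m,n\}$. Nearby sets of order $\bar m$ are very likely to be adjacent. We get this for all sets at once if they are made of intervals of a large constant length, which we call \textit{beads}.

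\begin{lemma}\label{lem:joined}
For all $\delta>0$ and $K\ge1$ there are $c>0$ and $D$ such that the following holds when $\bar m$ is large. Fix an interval $I$ of at most $K\bar m$ positions, and a family of disjoint beads of length $D$ in $I$. With probability at least $1-e^{-c\bar m}$, any two disjoint unions of beads, each with at least $\delta\bar m$ positions, are joined by a value edge.
\end{lemma}
\begin{proof}
Fix disjoint $A,B\subseteq I$ of size at least $\delta\bar m$. Sample $\sigma^{-1}$ by Lemma \ref{lem:facts}(a), so that the values $1,2,\dots$ in turn choose a free position. Let $u$ be the current number of free positions in $[1,\max I]$, and let $K'$ be a large constant.

First consider the steps at which $u>K'\bar m$; these only exist if $\bar m=m$. A value conditioned to land in $[1,\max I]$ lands in $I$ with probability at most $q^{u-Km}$, and each such step lowers $u$ by one. These bounds sum to at most $me^{K-K'}\le\delta m/40$. So, with probability at least $1-e^{-\delta\bar m/4}$, at most $\delta\bar m/4$ positions of $I$ are filled when $u$ is first at most $K'\bar m$.

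During the next $\delta\bar m/4$ steps, $A$ and $B$ each have at least $\delta\bar m/2$ free positions. Each of these is chosen with conditional probability at least $q^{K'\bar m}/\bar m\ge e^{-2K'}/\bar m$. Hence each of $\delta\bar m/8$ disjoint pairs of consecutive steps creates an $A$--$B$ edge with conditional probability at least $(\delta e^{-2K'}/2)^2$.

So $A$ and $B$ fail to be joined with probability at most $e^{-2c\bar m}$, where $c=c(\delta,K)$. There are at most $3^{K\bar m/D}$ pairs of disjoint unions of beads, and we take $D\ge K\log3/c$.
\end{proof}

\subsection{Pivots}
A \textit{pivot} is a position that is in no inversion. In the infinite Mallows permutation, $t$ is a pivot exactly when $g_t=1$ and $g_{t-i}\le i$ for $1\le i<t$. The process starts afresh after each pivot.

\begin{lemma}\label{lem:pivot}
Let $\theta=e^{-8m}$. For all $x,y\ge0$, the infinite Mallows permutation has no pivot in $(x,x+y]$ with probability at most $2e^{-\theta y}$.
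\end{lemma}
\begin{proof}
Extend $(g_t)$ to $t\in\mathbb Z$. Test $t=x+y$ by reading $g_t,g_{t-1},\dots$ and checking that $g_t=1$ and $g_{t-i}\le i$ for all $i\ge1$. If the test fails after $j$ readings, test $t-j$ next, and so on. The tests are independent. By \eqref{eq:total}, each succeeds with probability $p\ge e^{-3m}$, and each fails after exactly $j$ readings with probability at most $q^{j-1}$. Now
\[\sum_{j\ge1}q^{j-1}(e^{\theta j}-1)\le\frac{\theta e^\theta}{(1-qe^\theta)^2}\le18\theta m^2\le p/2.\]
So the total number $Y$ of readings in failed tests satisfies $\Ex{e^{\theta Y}}\le p/(p/2)=2$. If $(x,x+y]$ contains no pivot, then $Y\ge y$.
\end{proof}

\section{Routing in Networks}\label{sec:routing}
We begin with the matching lemma of Feldman, Friedman and Pippenger, and include its proof for completeness. Write $\Gamma(X)$ for the set of neighbours of $X$.

\begin{lemma}[{\cite[Proposition 1]{FFP}}]\label{lem:ffp}
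Suppose that in a bipartite graph $|\Gamma(X)|\ge2|X|$ for every set $X$ of at most $2a$ left vertices. Then one can serve, online, any sequence of requests to match an unmatched left vertex or to release a matched pair, as long as at most $a$ pairs are matched at any time.
\end{lemma}
\begin{proof}
Let $S(X)$ be the number of unmatched vertices in $\Gamma(X)$ minus the number in $X$. We maintain $S(X)\ge0$ for $|X|\le2a$. Releases preserve this. Call such a set \textit{tight} if $S(X)=0$. A tight set satisfies $2|X|-a\le|X|$, so $|X|\le a$. Since $S$ is submodular, unions of tight sets are tight.

Matching $x$ to an unmatched neighbour $y$ breaks the invariant only if $y\in\Gamma(X)$ for a tight $X\not\ni x$. If this happened for every such $y$, the union $X$ of these tight sets would give $S(X\cup\{x\})=-1$, a contradiction.
\end{proof}

Let $N\ge500$, $s=\lfloor N/500\rfloor$ and $r=\lceil\log_2s\rceil$. Consider a graph whose vertices are partitioned into sets $V_1,P_1,\dots,V_T,P_T$ of size $N$. We call $V_i\cup P_i$ the $i$th \textit{layer}, and the elements of $P_i$ \textit{ports}. The graph is a \textit{network} if, whenever $|i-j|\le1$, any disjoint sets $X\subseteq V_i\cup P_i$ and $Y\subseteq V_j$ of size at least $s$ are joined by an edge.

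\begin{lemma}\label{lem:route}
In any network one can declare at least $N/2$ ports of each layer \emph{good}, so that the following holds. Let $F$ be obtained from a multigraph of maximum degree at most $4$ by replacing each edge with a path of length at least $2r+3$. Let $f:V(F)\to[T]$ change by at most $1$ along each edge and take each value at most $s$ times. Assign distinct good ports to some leaves $v$ of $F$, with $v$ receiving a port in layer $f(v)$. Then this assignment extends to an embedding of $F$ which sends every other vertex $v$ into $V_{f(v)}$.
\end{lemma}
\begin{proof}
We first clean the network. Suppose that $|i-j|\le1$ and some set $X$ of at most $18s$ surviving vertices of layer $i$ has fewer than $24|X|$ surviving neighbours in $V_j$. Then delete $X$, add it to a set $B_{ij}$, and repeat.

Each $B_{ij}$ always has at most $24|B_{ij}|$ surviving neighbours in $V_j$. At the first moment that some $|B_{ij}|\ge s$, we would have $|B_{ij}|\le19s$, and each layer would have lost at most $21s$ vertices. Then at least $N-21s-456s\ge s$ survivors in $V_j$ would have no neighbour in $B_{ij}$, which is impossible. So each layer loses fewer than $3s$ vertices. The surviving ports are the good ones.

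For each $j$ form a bipartite graph whose right side consists of the survivors in $V_j$. Its left side has four copies of each survivor in layers $j-1,j,j+1$, with the inherited edges, and $s$ extra vertices adjacent to the whole right side. Any set $X$ of copies represents at least $|X|/12$ vertices of a single layer. So Lemma \ref{lem:ffp} applies with $a=9s$.

We may therefore grow a forest, giving any of its vertices a new child in a specified equal or adjacent layer, and removing leaves at will. The only conditions are that no vertex has more than four children and no $V_j$ has more than $9s$ occupied vertices.

Use the extra vertices to place the unassigned vertices of the original multigraph. Now treat the paths one at a time. Grow the path by at least one step from each end, following $f$, until $2r+1$ edges are missing. From each of the two current ends grow a complete binary tree of depth $r$, with its levels in the layers prescribed by $f$. These trees have at most $8s$ vertices in total, and at least $s$ leaves each. So an edge joins two of their leaves. Keep the resulting path and remove the rest of both trees.
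\end{proof}

\begin{corollary}\label{cor:route}
\begin{enumerate}[label=(\alph*)]
\item A network contains every graph $H$ with $\|H\|\le\frac s{20}\min\{1,\frac T{r+2}\}$ as a minor.
\item Assign distinct good ports from layers $i,\dots,j$, called \emph{roots}, to vertices of $H$. A vertex may have several roots. Suppose that $j+r+2\le T$, and that $\|H\|$ plus the number of roots is at most $s/10$. Then $H$ has a model in layers $i,\dots,j+r+2$ in which each branch set contains its own roots and no other port.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $h$ be $\|H\|$ plus the number of roots. Attach each root by a pendant edge, and expand each vertex of $H$ into a path so that all degrees are at most $3$. The result has size at most $5h$.

For (b), put its non-root vertices in layer $i$, and send each edge up to layer $j+r+2$ and back. Each edge uses at most two vertices per layer. For (a), put its vertices in layer $1$ and let $T_1=\min\{T,r+2\}$. Give each edge $2r+4$ inner vertices which travel to layer $T_1$ and back, at most $4(r+2)/T_1$ per layer. In both cases Lemma \ref{lem:route} applies.
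\end{proof}

Networks are easy to find in $\cp(n,q)$. Cut an interval into $T$ \textit{windows} of length $\bar m$, and choose $2N$ disjoint beads of length $D$ in each, where $N=\lfloor\bar m/(2D)\rfloor$. Declare $N$ beads of each window to be ports. If $T\ge2$, use the leftmost $N$ in the first window and the rightmost $N$ in the last. We call the interval a \textit{net} if its beads, with adjacency given by value edges, form a network. Beads are connected, so this network is a minor.

By Lemma \ref{lem:joined} with $\delta=1/2000$ and $K=2$, there are absolute constants $D,c_1$ such that, for large $\bar m$,
\begin{equation}\label{eq:net}
\Pr{\text{a given interval of $T$ windows is a net}}\ge1-Te^{-c_1\bar m}.
\end{equation}
Taking $T=\lfloor n/\bar m\rfloor$ in Corollary \ref{cor:route}(a) gives the following.

\begin{corollary}\label{cor:large}
For each $C$ there is a $c>0$ such that, if $m\ge n/(C\log n)$, then w.h.p.\ every graph of size at most $cn/\log n$ is a minor of $\cp(n,q)$.
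\end{corollary}

\section{Sharp Thresholds, Proofs of Theorems \ref{thm:minors} and \ref{thm:sharp}}\label{sec:sharp}
Throughout this section $G=\cp(n,q)$ and $m\ge C\log n$, with $C$ chosen after all other constants. Events that fail with probability $e^{-cm}$ therefore hold w.h.p.\ at polynomially many locations at once.

\textit{Proof Sketch:} We define $\kappa m$ as the typical size of a minimum vertex cut near a given position. A near-minimum cut can be found by a local rule, so it can be slid along the graph, which bounds the pathwidth. Conversely, Menger's theorem gives almost $\kappa m$ long disjoint paths which avoid a thin reserved network. These paths carry the vertices of $H$, and the network supplies its edges.

\subsection{The Constant $\kappa$}
Fix an integer $K\ge1$. Let $W_x=(x-2Km,x+2Km]\subseteq[n]$, and let $G_x$ be the graph of the pattern of $\sigma$ on $W_x$, with vertex set $W_x$. Colour its first $Km$ vertices \textit{left}, its last $Km$ vertices \textit{right}, and the others \textit{free}. A \textit{cut} of $G_x$ is a set containing all left vertices and no right vertices. A function of a vertex is \textit{local} if it depends only on the isomorphism type of the coloured ball of some fixed radius around it.

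\begin{lemma}\label{lem:local}
For each local function $\phi$ there is a constant $z$ such that $X=\sum_{v\in W_x}\phi(v)$ satisfies the following. For every $\eps>0$ there is a $c>0$ with $\Pr{|X-zm|>\eps m}\le e^{-cm}$ for all large $m$.
\end{lemma}
\begin{proof}
The pattern $\pi$ has law $\mu_{\ell,q}$, where $\ell=4Km$. Split both positions and values into $d$ equal blocks, with $4\mid d$. Let $M$ be the $d\times d$ matrix counting the points of $\pi$ in each pair of blocks.

Starr \cite[Theorem 1.1]{St} proved that, if $\ell(1-q)$ converges, then $\ell^{-1}\sum_i\delta_{(i/\ell,\pi(i)/\ell)}$ converges weakly in probability to a deterministic measure with a continuous density. Hence $\Ex M/\ell$ converges.

Moreover $M/\ell$ is exponentially concentrated. Indeed, the number $u_t$ of values at most $j$ that are unused after $t$ steps satisfies $u_t=u_{t-1}-\mathbf 1\{g_t\le u_{t-1}\}$. This update is $1$-Lipschitz in $u_{t-1}$, so changing one $g_t$ changes each later $u$ by at most $1$.

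Now consider the uniform law on permutations with a given matrix $M$. It is generated by shuffling each block of positions and of values independently, and a transposition changes $X$ by $O(1)$. So $X$ deviates from its mean by $\eps m/2$ with probability at most $2e^{-c'm}$, where $c'>0$ does not depend on $d$.

To find this mean, explore the ball around a random vertex. Each step reveals the value of a new position or the position of a new value. Its block has the law given by the relevant row or column of $M$, up to $o(1)$. With probability $1-o(1)$ it is not near the end of a block or near anything revealed earlier. So the mean is $(z_d+o(1))m$, for a constant $z_d$, as $M/\ell$ approaches its limit.

Finally, $M$ determines all inversions between points that share neither block. So the Mallows law given $M$ has density at most $q^{-2\ell^2/d}\le e^{64K^2m/d}$ with respect to this uniform law. For all $d$ large in terms of $\eps$, it follows that $|X-z_dm|\le\eps m$ with probability $1-e^{-\Omega(m)}$. In particular $(z_d)$ is a Cauchy sequence, and its limit is the required $z$.
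\end{proof}

\begin{lemma}\label{lem:mincut}
There is a $\kappa_K\in[0,4]$ such that, for each $\eps>0$, some local rule selects a cut $A$ with the following property. With probability at least $1-e^{-cm}$, we have $b_{G_x}(A)\le(\kappa_K+\eps)m$, and every cut $A'$ has $b_{G_x}(A')\ge(\kappa_K-\eps)m$.
\end{lemma}
\begin{proof}
Let $\beta$ be the minimum of $b$ over cuts. For $u:W_x\to[0,1]$, equal to $1$ on left vertices and $0$ on right vertices, put
\[\Psi(u)=\sum_v\Big(\max_{w\in\{v\}\cup\Gamma(v)}u(w)-u(v)\Big)=\int_0^1b(\{u>t\})\,dt.\]
This is a convex function on a box, and its minimum is $\beta$. Sharing ties equally gives a subgradient whose entries are local and at most $4$ in absolute value.

Run projected subgradient descent from the indicator of the left vertices, for $J$ steps of size $1/(4\sqrt J)$. The average $u$ of the iterates satisfies $\Psi(u)\le\beta+4|W_x|/\sqrt J$ \cite[Theorem 3.2]{Bu}. For a large constant $J$ this is at most $\beta+\eps m/8$.

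The function $u$ is local, so the sets $\{u>t\}$ arise from finitely many local rules. By Lemma \ref{lem:local}, with probability $1-e^{-cm}$, each $b(\{u>t\})/m$ is within $\eps/8$ of a constant. Let $z$ be the least of these constants, and select the corresponding cut. Then $|\beta/m-z|\le\eps/4$. As $\eps\to0$ the numbers $z$ therefore converge to some $\kappa_K$, with $|z-\kappa_K|\le\eps/4$.

The cut at the centre has expected boundary at most $4m+2$ by Lemma \ref{lem:long}(a), so $\kappa_K\le4$.
\end{proof}

We define
\[\kappa=\liminf_{K\to\infty}\kappa_K.\]
To return from $G_x$ to $G$, suppose that $K\ge L(\eps)$ and that Lemma \ref{lem:long}(b) holds for $\gamma=\eps$. Then every $A$ with $[1,x-Km]\subseteq A\subseteq[1,x+Km]$ satisfies
\begin{equation}\label{eq:compare}
|b_G(A)-b_{G_x}(A\cap W_x)|\le2\eps m.
\end{equation}
Indeed, $G[W_x]\subseteq G_x$, and the other edges of $G_x$ are edge-disjoint paths of $G$ whose inner vertices lie outside $W_x$. So each discrepancy can be charged to its own edge of $G$ which leaves $A$ and has an end outside $W_x$. Such an edge crosses $x-Km$ or $x+Km$, and has an end at distance at least $Km$ from that point.

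\subsection{Upper Bound on Pathwidth}
\begin{lemma}\label{lem:upper}
For each $\eps>0$, w.h.p.\ $\pw(G)\le(\kappa+5\eps)m$. Moreover $\kappa>0$.
\end{lemma}
\begin{proof}
We may assume $m\le n^{3/2}$. Choose $K\ge L(\eps)$ with $\kappa_K\le\kappa+\eps$. To avoid boundary effects we work in $\hat G=\cp(n^3,q)$.

For $n^3/4\le x\le3n^3/4$, let $A_x$ consist of $[1,x-2Km]$ and the cut selected in Lemma \ref{lem:mincut}. By \eqref{eq:compare}, w.h.p.\ $b(A_x)\le(\kappa+4\eps)m$ for all these $x$. Moving $x$ by one changes $O(1)$ vertices, edges and colours of the pattern graph. Since the rule is local, $|A_x\triangle A_{x+1}|=O(1)$. By Lemma \ref{lem:sweep}, the middle third of $\hat G$ induces a graph of pathwidth at most $(\kappa+4\eps)m+O(1)$.

By Lemma \ref{lem:long}(a), w.h.p.\ no position differs from its value by more than $n^2$. The middle third then contains, as a minor, the graph of the pattern on the central $n$ positions. That graph has the law of $G$.

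For the last assertion take $m=n/\log n$. By Corollary \ref{cor:large}, $G$ has as a minor a cubic expander on $\Omega(m)$ vertices, whose pathwidth is $\Omega(m)$.
\end{proof}

\subsection{Strands and Ports}
From now on $m\le n/(C\log n)$. Cut $[n]$ into windows of length $m$, and let $U$ consist of the first $\eta m$ positions of every window.

\begin{lemma}\label{lem:strands}
For each $0<\eps<1$ there is an $\eta>0$ such that w.h.p.\ $G-U$ contains at least $(\kappa-17\eps)m$ disjoint paths from $[1,n/10]$ to $(9n/10,n]$.
\end{lemma}
\begin{proof}
Let $L=L(\eps)$. Cut $[n]$ into blocks of length $2Lm$, and cut these into beads of the length $D_1$ that Lemma \ref{lem:joined} gives for $\delta=\eps$ and intervals of length $2Lm$. Put $J=12D_1/\eps$. Choose $K\ge2L(J+1)$ with $\kappa_K\ge\kappa-\eps$, and let $\eta=\eps/(3K)$. We assume the conclusions of Lemmas \ref{lem:long}(b), \ref{lem:joined} and \ref{lem:mincut} at all locations.

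By Menger's theorem it suffices to bound from below the size of a set $S$ separating the two ends in $G-U$. We may assume $|S|\le4m$. Partition the vertices outside $S\cup U$ into sets $A$ and $B$ with no edge between them, so that $B$ avoids $[1,n/10]$ and $A$ avoids $(9n/10,n]$.

Call a block \textit{clean} if it has at most $\eps m/(3D_1)$ vertices of $S$. At most $J$ blocks are not clean. In a clean block, all but $\eps m$ vertices lie in beads avoiding $S\cup U$, and each such bead lies inside $A$ or inside $B$. By Lemma \ref{lem:joined}, one of these two kinds covers fewer than $\eps m$ vertices. So a clean block is either an \textit{$A$-block}, with all but $2\eps m$ of its vertices in $A$, or a \textit{$B$-block}, defined likewise.

There is an $A$-block in $(n/20,n/10]$ and a $B$-block in $(9n/10,19n/20]$. Hence, in the range they span, some $A$-block is followed by a $B$-block with at most $J$ blocks in between. Let $y<y'$ be the midpoints of these two blocks, and put
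\[A'=[1,y]\cup(A\cap(y,y']).\]
Since $y'\le y+Km$, Lemma \ref{lem:mincut} and \eqref{eq:compare} give $b(A')\ge(\kappa-4\eps)m$.

Now consider an edge from $w\in A'$ to $v\notin A'$.
\begin{itemize}
\item If $w\le y$, then either $v$ is in the $A$-block but not in $A$, or the edge crosses $y$ and has an end at distance at least $Lm$ from $y$. This accounts for at most $3\eps m$ vertices $v$.
\item If $w>y$ and $v>y'$, then either $w$ is in the $B$-block but not in $B$, or the edge is similarly long at $y'$. This accounts for at most $9\eps m$ vertices $v$.
\item Otherwise $v\in S$ or $v\in U\cap(y,y']$, and the latter set has at most $\eps m$ elements.
\end{itemize}
Thus $b(A')\le|S|+13\eps m$, and the lemma follows.
\end{proof}

We now build a network inside $U$. In the reserved part of each window put $N=\lfloor\eta m/(2D+1)\rfloor$ ordinary beads and $N$ port beads, each of length $D$. Follow each port bead by one further position, called its \textit{tap}. By Lemma \ref{lem:joined}, for a suitable $D=D(\eta)$, w.h.p.\ these beads form a network whose layers are the windows. Fix $0<\gamma\le\eps$ with $\gamma m\le s/200$.

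Let $L_2=L(\gamma)+1$. Cut both the positions and the values into \textit{zones} of length $2L_2m$, and let $x_i$ be the midpoint of zone $i$. For a constant $T_0$ to be chosen, group the zones inside $(n/10,9n/10)$ into \textit{stages}. A stage consists of $T_0$ zones, followed by enough further zones to cover $r+2$ windows. There are $\Omega(n/(m\log n))$ stages.

\begin{lemma}\label{lem:ports}
For a suitable $T_0$, w.h.p.\ $G$ contains $k_0=\lceil(\kappa-17\eps)m\rceil$ disjoint paths, called \emph{strands}, and a disjoint model of a network on these beads, with the following property. In each stage all but at most $4\gamma m$ strands are \emph{open}: they contain a designated tap of a good port from the first $T_0$ zones of that stage. Along each strand the designated taps occur in the order of the stages.
\end{lemma}
\begin{proof}
We choose the strands before revealing where the taps fall. Let $G^-$ be obtained by deleting the taps and joining vertices that are consecutive in the value order of what remains. A value edge of $G^-$ is a path of $G$ whose inner vertices are taps. Condition on the value order of the non-taps and on the zone containing each vertex's value. The following events are determined by this information and hold w.h.p.
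\begin{itemize}
\item The beads form a network in $G^-$.
\item There are $k_0$ paths in $G^--U$ as in Lemma \ref{lem:strands}.
\item For each $i$, at most $\gamma m$ vertices $t\le x_i+m$ have a value above zone $i$, and at most $\gamma m$ vertices $t>x_i$ have a value below it.
\end{itemize}
Fix the paths and the good ports accordingly. In $G$ these paths and the edges of the network are subdivided by taps. They stay disjoint, because a tap subdivides at most one edge.

Let $e_i(P)$ be the first edge of the strand $P$ that crosses $x_i$. It is a value edge, since $x_i+1\in U$. Call it \textit{exposed} if both its ends have values in zone $i$. At most two value edges straddle an end of the zone. By the third event, $e_i(P)$ is therefore exposed for all but $2\gamma m+2$ strands.

Call a tap \textit{live} for zone $i$ if it lies in $(x_i,x_i+m]$, its port is good, and its value is in zone $i$. There are at least $N/2-2\gamma m\ge N/4$ live taps. A strand will be open if, in one of the $T_0$ zones, its edge $e_i(P)$ is exposed and is subdivided by a live tap.

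Fix a set $\mathcal S$ of $4\gamma m$ strands and a live tap $p$, and condition further on the value order of all vertices other than $p$. Moving $p$ within its zone changes the number of inversions by less than $2L_2m$. So each of the $2L_2m$ places for $p$ has probability at least $e^{-4L_2}/(2L_2m)$. Hence $p$ falls on an exposed $e_i(P)$ with $P\in\mathcal S$ with probability at least $\rho=\gamma e^{-4L_2}/(2L_2)$.

The corresponding events for the other taps are determined by the conditioning. So the probability that some such $\mathcal S$ has no open strand in a given stage is at most
\[2^{k_0}(1-\rho)^{T_0N/4}\le e^{-m},\]
provided $T_0$ is large. Finally, first crossings occur in order along a strand, and edges exposed in different zones are distinct.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:minors} and \ref{thm:sharp}}
\begin{proof}[Proof of Theorem \ref{thm:minors}]
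Part (i) is Lemma \ref{lem:upper}. For (ii), Corollary \ref{cor:large} lets us assume $m\le n/(C\log n)$, at the cost of enlarging the final constant. Take $\eps<\kappa/31$ and assume the conclusion of Lemma \ref{lem:ports}. We embed every $H$ with $k=\pw(H)\le(\kappa-31\eps)m$ and $\|H\|\le cn/\log n$, where $c=c(\eps)$ is small. This suffices, as $\eps$ is arbitrary.

Go through an optimal path decomposition, listing the new vertices and then the new edges of each bag. A vertex is \textit{pending} if it has been listed but one of its edges has not. At most $k+1$ vertices are pending at any time. Cut the list into batches of $\gamma m$ items. There are fewer batches than stages, and we handle batch $j$ in stage $j$. We maintain that, at the start of a stage, the pending vertices occupy distinct strands that are open in that stage.

Say that a vertex \textit{moves} in stage $j$ if it is pending after batch $j$, and either it has no strand or its strand is not open in stage $j+1$. At most $5\gamma m$ vertices move. The number of strands that are unoccupied at the start of stage $j$, and open in both stages $j$ and $j+1$, is at least
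\[k_0-(k+1)-8\gamma m\ge5\gamma m.\]
Give each moving vertex one of these as its new strand.

Let $H_j$ consist of the items of batch $j$, the ends of its edges, and the moving vertices. Root each vertex of $H_j$ at the stage-$j$ ports of its old and new strands, where these exist. Then $\|H_j\|$ plus the number of roots is at most $19\gamma m\le s/10$. By Corollary \ref{cor:route}(b), $H_j$ has a rooted model in the windows of stage $j$.

The branch set of $v\in V(H)$ is the union of its branch sets in these models and of the stretches of strands that it occupies. Each stretch runs from the tap where $v$ arrives to the tap where it leaves. This set is connected, because each tap is adjacent to its port. A strand given up in stage $j$ is not reused before stage $j+1$, so the branch sets are disjoint. Every edge of $H$ lies in some $H_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
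Some $H\in\fp$ has pathwidth $k$ and size $o(n/\log n)$, so the $1$-statement follows from Theorem \ref{thm:minors}(ii). For the $0$-statement we need $\pw(\cp(n,q))<k$ w.h.p. This follows from Theorem \ref{thm:minors}(i) if $m\ge C\log n$, and from Lemma \ref{lem:long}(c) otherwise.
\end{proof}

\section{Existence of Thresholds, Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}
Fix $\alpha$ and $\eps$, and let $\fp$ have witness size at most $h=n^{1-\alpha}$. Let $\sigma$ and $\sigma'$ be independent infinite Mallows permutations with parameters $q\le q'<1$. Primes will refer to $q'$. We write $w=w_q$, $w'=w_{q'}$ and $R=m'/m$.

\textit{Proof Sketch:} When $m=O(\log n)$ the graph has rare wide regions, which a witness may use and which are too wide to be routed through a net. We copy these regions exactly, and route everything between them through nets. The copies turn out to be far more frequent at $q'$ than the originals are at $q$. One difficulty remains: the room needed between copies depends on the witness, and so on the regions being copied. We resolve this by replacing the pieces of $\sigma$ one at a time.

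\subsection{Chains of Pieces}
A \textit{piece} is a permutation $z$ of $\{0,\dots,\ell\}$, with $\ell\ge1$, whose pivots are exactly $0$ and $\ell$. We write $|z|=\ell$. Set $\sigma(0)=0$. The pivots then cut $\sigma$ into independent pieces $Z_1,Z_2,\dots$, with law
\[\nu(z)=(1-q)^{|z|}q^{\inv(z)}.\]
For a word $u$ whose letters are pieces, let $\Ch(u)$ be the disjoint union of their graphs, together with a \textit{link} from the last vertex of each piece to the first vertex of the next. Let $\mathcal A$ be the set of words $u$ with $\Ch(u)\in\fp$. Subwords need not be consecutive.

\begin{lemma}\label{lem:subword}
With probability at least $\Pr{\cp(n,q)\in\fp}$, the word $Z_1\cdots Z_n$ has a subword in $\mathcal A$ of length at most $2h$.
\end{lemma}
\begin{proof}
Contracting the links shows that $\Ch(Z_1\cdots Z_n)$ has the graph of the pattern of $\sigma$ on $[n]$ as a minor. Given a model of a witness in this chain, keep one piece meeting each branch set, and the pieces containing the ends of the edges that represent its edges. Links are bridges, so a branch set meeting two kept pieces contains all links between them. The model therefore survives in the chain of kept pieces.
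\end{proof}

An interval of positions \textit{hosts} $z$ if the subgraph it induces has a model of $G(z)$ in which the branch sets of $0$ and $|z|$ contain the first and last positions, respectively. Any larger interval then hosts $z$ too. If disjoint intervals host the letters of $u$ in order, then the spine between them supplies the links, and $\Ch(u)$ is a minor.

\subsection{Copying Wide Regions}
In this subsection and the next, $R$ exceeds a large constant depending only on $\alpha$. Since $m'\ge R$, the parameter $m'$ is large too. The constants $c,C$ are absolute.

Let $C_1\ge64/\kappa$ be such that Theorem \ref{thm:minors} holds with $\kappa/2$ in place of $\eps$. Take $N,s,r$ as for nets with windows of length $m'$, and put
\[a=\min\Big\{\frac12,\frac{c_1}4,\frac\alpha{4C_1}\Big\},\quad k=\Big\lfloor\frac s{20}\Big\rfloor,\quad\ell_1=\lceil e^{am'}\rceil,\quad T=(2r+3)(\ell_1+1)+1.\]
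Then $k=\Theta(m')$. All nets below have $T$ windows and length $\ell_0=Tm'\le e^{2am'}$. By \eqref{eq:net}, an interval of this length is a net with probability at least $1-e^{-c_1m'/2}\ge1/2$.

We decompose a piece as follows. Each maximal interval on which $\xi\ge k$ is a \textit{full cell}, provided it has at least $k$ positions. Cut each remaining maximal interval, from left to right, into \textit{segments} of $\ell_1$ positions, the last possibly shorter. Put an \textit{empty cell} between any two adjacent segments. The piece now reads
\[J_0,I_1,J_1,\dots,I_p,J_p,\]
with segments $J_j$ and cells $I_j$. Its \textit{load} is $y=\sum_j(|I_j|+k)$. Since $\xi$ changes by at most $1$ per step, at most $8k+2$ edges cross any point inside or at either end of a segment.

For a cell $I$, label the vertices $\mathsf L$, $\mathsf M$ or $\mathsf R$ according as they lie before, in or after $I$. The \textit{code} of $I$ is the word obtained by following the value edges in increasing order. We write $\mathsf M$ for each vertex of $I$. For each value edge whose ends have different labels, we write in order those of the two labels that are not $\mathsf M$. So the letters $\mathsf L$ correspond to the value edges crossing the left end of $I$, and similarly for $\mathsf R$. There are at most $8k+2$ of each.

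The \textit{shape} of a piece consists of the codes of its cells and the lengths of $J_0,\dots,J_{p-1}$. Its \textit{content} $\tau=(\tau_1,\dots,\tau_p)$ lists the patterns on its cells. The codes have total length at most $20y$, and $p\le y/k$. Hence there are at most $e^{Cy}$ shapes of load $y$.

Write $\inv(\tau)=\sum_j\inv(\tau_j)$ and $w'(\tau)=\prod_jw'(\tau_j)$. For a set $\mathcal T$ of contents, let $w'(\mathcal T)=\sum_{\tau\in\mathcal T}w'(\tau)$. For a fixed shape this is at most $1$, by \eqref{eq:total}.

\begin{lemma}\label{lem:host}
Every net hosts every piece with no cells. Moreover, fix a shape of load $y$ and a set $\mathcal T$ of contents. With probability at least $\frac12e^{-2m'-Cy}w'(\mathcal T)$, there is a $\tau\in\mathcal T$ such that the first $(p+1)\ell_0+20y$ positions of $\sigma'$ host every piece with this shape and content $\tau$.
\end{lemma}
\begin{proof}
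For a segment $J$, form a graph $F_J$ from the vertices of $J$ and all edges that meet or pass over $J$. Replace each end lying before $J$ by its own \textit{left root}, and each end lying after $J$ by its own \textit{right root}. If $J$ contains the first or last vertex of the piece, add a pendant spine edge from it to a left or right root, respectively.

Put the left roots in layer $1$, the $t$th vertex of $J$ in layer $1+(2r+3)t$, and the right roots in layer $T$. Subdivide the edges so that they advance one layer per step. Each layer receives at most $8k+3\le s$ vertices. By Lemma \ref{lem:route}, any net contains a model of $F_J$ with its roots at any prescribed distinct good ports of the first and last windows.

We always send the two roots of spine edges to the leftmost good port of the first window and the rightmost good port of the last. From these \textit{spine ports} the spine reaches the two ends of the net without meeting the rest of the model. This proves the first assertion.

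For the second, choose $\tau\in\mathcal T$ and permutations $\pi_0,\dots,\pi_p$ of length $\ell_0$, each forming a net. We build a permutation $\pi$ with one point for each point of each $\pi_j$ and one for each letter of each code.
\begin{itemize}
\item In order of value we take $\pi_0$, the first code, $\pi_1$, the second code, and so on.
\item In order of position we take $\pi_0$, the letters $\mathsf M$ of the first code arranged by $\tau_1$, then $\pi_1$, and so on.
\item Each letter $\mathsf L$ of the $j$th code is positioned directly after a good port in the last window of $\pi_{j-1}$. Each letter $\mathsf R$ is positioned directly after a good port in the first window of $\pi_j$. These ports are distinct and are not spine ports.
\end{itemize}
There are at least $N/4$ choices for each letter $\mathsf L$ or $\mathsf R$, and different choices of $\tau$, nets and ports give different permutations.

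The beads and value edges of each $\pi_j$ survive in $G(\pi)$, and so do the edges inside each cell. Consider any piece with this shape and content. Model $F_{J_j}$ in $\pi_j$, sending the root of each value edge to the port preceding the corresponding letter. Consecutive letters of a code are joined by value edges, so all value edges that leave or pass over a cell are completed correctly. The spine ports complete the spine edges. Hence $\pi$ hosts the piece.

It remains to sum the probabilities $w'(\pi)$. A letter $\mathsf L$ or $\mathsf R$ of the $j$th code is inverted only with points of one window and with letters of the same code. So
\[\inv(\pi)\le\sum_j\inv(\pi_j)+\inv(\tau)+Cm'y,\]
and the last term costs a factor of at least $e^{-2Cy}$. Each of the at most $20y$ letters $\mathsf L$ and $\mathsf R$ contributes a factor of at least $(1-q')N/4\ge c$. By \eqref{eq:total}, summing over each $\pi_j$ contributes at least $e^{-2m'}/2$. Since $pm'\le Cy$, the bound follows.
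\end{proof}

The next lemma shows that cells are much rarer at $q$.

\begin{lemma}\label{lem:rare}
Fix a shape of load $y>0$ and a set $\mathcal T$ of contents. The probability that $Z_1$ has this shape and a content in $\mathcal T$ is at most $e^{-cRy}w'(\mathcal T)$.
\end{lemma}
\begin{proof}
The shape determines the positions of the cells. Let $I$ be their union. We have $q/q'\le e^{-(q'-q)}\le e^{-1/(2m)}$. By Lemma \ref{lem:facts}(c) and \eqref{eq:total}, the patterns of $\sigma$ on the cells equal $\tau$ with probability at most
\begin{equation}\label{eq:tilt}
e^{2mp}w(\tau)\le(CR)^ye^{-\inv(\tau)/(2m)}w'(\tau).
\end{equation}
We will find an event $\mathcal E$, independent of these patterns and with $\Pr{\mathcal E}\le C^ye^{-cRy}$, such that having the given shape forces either $\mathcal E$ or $\inv(\tau)\ge ky/12$. As $k/m\ge cR$ and $R$ is large, the lemma then follows from \eqref{eq:tilt}.

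\medskip\noindent\textbf{Case (i)} $[\,|I|\ge y/3\,]$\textbf{:} Let $g_t^-$ and $g_t^+$ count the inversions of $t$ with earlier and later positions. If $\sigma(t)\le t$ then $g_t^-\ge\xi(t)$, and otherwise $g_t^+\ge\xi(t)$. So the shape forces $\sum_{t\in I}(g_t^-+g_t^+)\ge ky/3$.

Inversions inside cells contribute $2\inv(\tau)$ to this sum. Let $\mathcal E$ be the event that the remaining contribution is at least $ky/6$. Sorting the cells does not affect $\mathcal E$, so it is independent of the patterns. By Lemma \ref{lem:facts}, each of the families $(g_t^-)$ and $(g_t^+)$ is independent, with $\Pr{g_t^\pm\ge j}\le q^j$. Hence $\mathbb E\,e^{g_t^\pm/(2m)}\le3$, and
\[\Pr{\mathcal E}\le2\cdot3^ye^{-ky/(24m)}.\]

\noindent\textbf{Case (ii)} $[\,|I|<y/3\,]$\textbf{:} There are at most $|I|/k$ full cells, and so at least $y/(3k)$ empty ones. Each empty cell follows a segment of length $\ell_1$. Thus the shape forces $|Z_1|\ge Y=\ell_1y/(3k)$.

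Let $\mathcal E$ be the event that there is no pivot in $[1,Y)\setminus I$. Again it is unaffected by sorting the cells, and it implies $|Z_1|+\dots+|Z_{y+1}|\ge Y$. Lemma \ref{lem:pivot} gives $\mathbb E\,e^{\theta|Z_1|/2}\le5$. Since $\theta\ell_1/(6k)\ge e^{am'-8m}/(6m')\ge m'\ge R$, we obtain
\[\Pr{\mathcal E}\le5^{y+1}e^{-\theta Y/2}\le5^{y+1}e^{-Ry}.\qedhere\]
\end{proof}

Summing Lemma \ref{lem:rare} over shapes, and decreasing $c$, we get for all $y_0>0$ that
\begin{equation}\label{eq:loadtail}
\nu(\text{load at least }y_0)\le e^{-cRy_0}.
\end{equation}

\subsection{Replacing the Pieces One at a Time}
\begin{lemma}\label{lem:hybrid}
Suppose that $m'\le(\alpha/20)\log n$ and $\Pr{\cp(n,q)\in\fp}\ge\eps$. Then w.h.p.\ $\cp(n,q')\in\fp$.
\end{lemma}
\begin{proof}
Cut $\sigma'$ into \textit{slots}, each ending at the first pivot that gives it length at least $22\ell_0\log n$. The slots are independent and identically distributed. By Lemma \ref{lem:pivot}, their mean length $\Lambda$ is at most $e^{8m'}\log^2n$.

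By \eqref{eq:loadtail}, w.h.p.\ none of $Z_1,\dots,Z_n$ has load above $\log n$. We remove from $\mathcal A$ all words containing such a piece. Put $y_0=\max\{k,\log\log n\}$. Call a piece \textit{common} if its load is below $y_0$, and \textit{rare} if its load is in $[y_0,\log n]$.

A common piece has load $y<\log\log n$, since a positive load is at least $k$. Its content satisfies $w'(\tau)\ge(m')^{-y}(q')^{y^2}=n^{-o(1)}$. By Lemma \ref{lem:host}, a slot hosts any given common piece with probability at least $n^{-\alpha/5}$.

Now let $A$ be a set of rare pieces, and let $\psi(A)$ be the probability that a slot hosts some member of $A$. By Lemmas \ref{lem:host} and \ref{lem:rare}, the members of $A$ with a given shape of load $y$ have $\nu$-measure at most $e^{(C-cR)y}\psi(A)$. Summing over shapes gives, for large $R$,
\begin{equation}\label{eq:gain}
\psi(A)\ge K\nu(A),\qquad\text{where }K=e^{8m'}\log^4n.
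\end{equation}

For a word $u$, let $t(u)$ be the least $t$ such that distinct slots among the first $t$ host the letters of $u$ in order. Put $d=\lceil n^{\alpha/4}\rceil$. For $0\le j\le n$, let $X_j$ be the minimum of $n$ and of
\[t(u)+d|v|\qquad\text{over all }uv\in\mathcal A\text{ with $v$ a subword of }Z_{j+1}\cdots Z_n,\]
where $|v|$ is the number of letters of $v$. So $u$ is really hosted in $\sigma'$, while the letters of $v$ are borrowed from $\sigma$ at a price of $d$ each. Clearly $X_0\le\dots\le X_n$. By Lemma \ref{lem:subword}, $X_0\le2hd$ with probability at least $\eps-o(1)$.

\begin{claim}
For each $j\in[n]$ we have $\Ex{X_j-X_{j-1}}\le4K^{-1}\log n+2n^{-2}$.
\end{claim}
\begin{poc}
Condition on $Z_{j+1},\dots,Z_n$. For $1\le i\le x<n$, let $A_{i,x}$ be the set of rare $z$ such that $uzv\in\mathcal A$ for some $u$ with $t(u)<i$ and some subword $v$ of $Z_{j+1}\cdots Z_n$ with $i+d|v|\le x$. This set is determined by the first $i-1$ slots. If slot $i$ hosts one of its members, then $X_j\le x$. By \eqref{eq:gain}, the product
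\[\prod_{i\le x}\mathbf 1\{\text{slot $i$ hosts no member of }A_{i,x}\}\,e^{K\nu(A_{i,x})}\]
has mean at most $1$. By Markov's inequality and a union bound, with probability at least $1-n^{-3}$,
\begin{equation}\label{eq:comp}
\sum_{i\le x}\nu(A_{i,x})\le4K^{-1}\log n\qquad\text{for every }x<X_j.
\end{equation}
Take $x=X_j-1$. Note that $x$ and the sets $A_{i,x}$ do not depend on $Z_j$.

If $X_{j-1}<X_j$, then $X_{j-1}=t(u)+d(|v|+1)$ for some $uZ_jv\in\mathcal A$. If $Z_j$ is rare, then it lies in $A_{i,x}$ whenever $t(u)<i\le x-d|v|$. This is at least $X_j-X_{j-1}$ values of $i$. Averaging over $Z_j$ and using \eqref{eq:comp}, rare pieces contribute at most $4K^{-1}\log n+n^{-2}$ to the expectation.

If $Z_j$ is common, then none of the $d$ slots following slot $t(u)$ hosts it, as otherwise $X_j\le X_{j-1}$. The probability that some $d$ consecutive slots among the first $n$ all fail to host a given common piece is at most $n\exp(-n^{\alpha/20})\le n^{-3}$.
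\end{poc}

The claim gives $\Lambda\,\Ex{X_n-X_0}=O(n/\log n)$, and we also have $\Lambda hd=o(n)$. By Markov's inequality there is a deterministic $t=o(n/\Lambda)$ with $\Pr{X_n\le t}\ge\eps/2$. So the first $t$ slots host a word of $\mathcal A$ with probability at least $\eps/2$.

Take a slowly growing number of consecutive groups of $t$ slots. W.h.p.\ they all lie in $[n]$ and one of them hosts a word of $\mathcal A$. Since slots end at pivots, they induce the same subgraph in $G(\sigma')$ as in the graph of the pattern on $[n]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Suppose that $\Pr{\cp(n,q)\in\fp}\ge\eps$ and $\lambda'\ge L\lambda$. If $q'=0$ there is nothing to prove, and if $q'=1$ the result follows from Corollary \ref{cor:large}.

Choose a large constant $m_0=m_0(\alpha)$, and then $L\ge m_0$ large in terms of $m_0$ and $\eps$. If $m'\ge m_0$, then $1/R\le1/m'+1/L\le2/m_0$, so $R$ is as large as we need.

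\medskip\noindent\textbf{Case (i)} $[\,m'<m_0\,]$\textbf{:} Here we can copy whole pieces. We have $q/q'\le m_0/L$. A piece with $i\ge1$ inversions has $|z|\le2i+1$, because each inner position is in an inversion. At most $2^{\ell+i}$ permutations of length $\ell$ have $i$ inversions, so there are at most $32^i$ such pieces. Hence
\[\Sigma:=\sum_{z:\,\inv(z)\ge1}\frac{\nu(z)}{\nu'(z)}\le\sum_{i\ge1}\Big(\frac{32m_0^4}L\Big)^i,\]
which tends to $0$ as $L\to\infty$. The only piece without inversions has $\nu'(z)\ge1/m_0$.

By Markov's inequality and Lemma \ref{lem:subword}, there is a fixed word $u\in\mathcal A$ whose letters satisfy $\sum1/\nu'(z)\le2n\Sigma/\eps+2hm_0$. Search for its letters in order among the even-numbered pieces of $\sigma'$, which occupy disjoint intervals. By Wald's identity and Lemma \ref{lem:pivot}, the expected number of positions needed is at most $6e^{8m_0}\sum1/\nu'(z)\le\eps n$. So $\cp(n,q')\in\fp$ with probability at least $1-\eps$.

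\medskip\noindent\textbf{Case (ii)} $[\,m_0\le m'\le(\alpha/20)\log n\,]$\textbf{:} This is Lemma \ref{lem:hybrid}.

\medskip\noindent\textbf{Case (iii)} $[\,(\alpha/20)\log n<m'<C_1\log n\,]$\textbf{:} By \eqref{eq:loadtail} with $y_0=k$, w.h.p.\ none of $Z_1,\dots,Z_n$ has a cell. So $\mathcal A$ contains a word of at most $2h$ pieces without cells. Cut $[n]$ into intervals of length $\ell_0\le n^{\alpha/2}$. Each is a net of $\cp(n,q')$ with probability $1-o(1)$, so w.h.p.\ at least half of them are. This is more than $2h$ nets, and they host the word by Lemma \ref{lem:host}.

\medskip\noindent\textbf{Case (iv)} $[\,m'\ge C_1\log n\,]$\textbf{:} By Lemma \ref{lem:long}(c), w.h.p.\ $\pw(\cp(n,q))\le\kappa m'/2$. So $\fp$ has a member of size at most $h$ and pathwidth at most $\kappa m'/2$. Theorem \ref{thm:minors}(ii) finds it in $\cp(n,q')$.

\medskip
For the final assertion, $\Pr{\cp(n,q)\in\fp}$ is continuous in $q$ and vanishes at $q=0$. At $q=1$ it tends to $1$, by Corollary \ref{cor:large}. Let $\lambda^*$ be the least $\lambda$ at which it equals $1/2$. By the first assertion, it is at least $1-\eps$ when $\lambda\ge L\lambda^*$, and less than $\eps$ when $\lambda<\lambda^*/L$.
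\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\fp$ be the property of containing $t=\lceil6n/\log n\rceil$ vertex-disjoint cycles. Its only minimal member consists of $t$ triangles and has size $6t$. It fails for the path.

For $q=1/2$, the law of large numbers shows that w.h.p.\ $\Omega(n)$ of the pieces inside $[n]$ equal $(0,2,1,3)$. The first three vertices of each such piece form a triangle, and these triangles are disjoint.

For $q=1$, explore the ball of radius $\ell=\lceil(\log n)/10\rceil$ around a given vertex. There are $O(3^\ell)$ steps, each revealing a uniformly random unused position or value. The ball is a tree unless one of these lands within $2\ell+1$ of an earlier one. This has probability $O(\ell9^\ell/n)=O(n^{-1/2})$. So w.h.p.\ at most $n^{2/3}$ vertices lie on cycles of length at most $2\ell$. There are then at most $n/(2\ell)+n^{2/3}<t$ disjoint cycles.
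\end{proof}

\section{Conclusion \& Open Problems}\label{sec:open}
We have shown that minor-monotone properties with small witnesses have thresholds in the tangled path. Beyond the path-like regime these thresholds are sharp, and a single graph parameter locates all of them.

Our results leave a gap for properties whose witnesses have size between $n^{1-\alpha}$ and $n/\log n$ and whose least pathwidth is $O(\log n)$. Does Theorem \ref{thm:threshold} hold for witness size $cn/\log n$? By Theorem \ref{thm:example} this would be best possible, up to the constant.

It would also be good to characterise the coarse thresholds, as Friedgut \cite{Fr} did for the binomial random graph. In particular, is the threshold in Theorem \ref{thm:threshold} sharp whenever $\lambda^*\to\infty$? Finally, we have defined $\kappa$ only through a limit of minimum cuts, and have not computed its value.

\end{document}
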